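# Sharp Convergence Rates for Weakly Critical Hawkes Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact speed at which a rescaled weakly critical Hawkes process approaches its limit, an integrated CIR process. For every kernel, every constant immigration rate and every $p\ge1$, the $p$-Wasserstein distance on path space, with the uniform norm, is bounded above and below by multiples of one explicit truncated moment of the kernel. The order is $1/n$ precisely when the kernel has a finite second moment. In that case the bound of Horst and Xu, for a weaker distance, is $(\log n)^{-\kappa}$ with $\kappa<1/2$. We also obtain rates for the compensated process and for the intensity.

*MSC 2020 subject classifications:* Primary 60F17, 60G55; secondary 60J80, 60K05.

*Keywords and phrases:* Hawkes process, CIR process, Wasserstein distance, Skorokhod embedding, convergence rate.

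## 1 Introduction

Let $N$ be a Hawkes process with *immigration rate* $\mu>0$ and *kernel* $\phi\in L^1(\mathbb R_+;\mathbb R_+)$, that is, a point process with intensity
$$\Lambda(t)=\mu+\int_{(0,t)}\phi(t-s)\,N(ds).\tag{1.1}$$
Following Horst and Xu [10], we call $N$ *weakly critical* if
$$\int_0^\infty\phi(t)\,dt=1\qquad\text{and}\qquad\sigma:=\int_0^\infty t\phi(t)\,dt<\infty .$$
In this regime $N(n\,\cdot)/n^2$ converges to the integral of a Cox–Ingersoll–Ross (CIR) process without mean reversion. This paper identifies the order of the error, under no further assumption.

### 1.1 Literature review

Subcritical Hawkes processes have Gaussian fluctuations [1, 8], for which polynomial rates are known; see e.g. [9, 13]. The CIR limit was found by Jaisson and Rosenbaum [11] for nearly unstable processes.

Horst and Xu [10, Theorem 2.10] proved the scaling limit for all weakly critical kernels. Their Theorem 2.12 bounds the Wasserstein distance for convolutions of the rescaled processes with test functions. That bound is at best $(\log n)^{-\kappa}$ with $\kappa<1/2$.

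Coutin, Massat and Réveillac [4] then bounded the uniform distance between the intensity and its limit, by coupling a Poisson measure with a Brownian sheet. They require a finite second moment and a bounded, integrable derivative of $\phi$. They also cover nearly unstable processes, which we do not consider. A quantitative CIR approximation of a mean-field model with exponential kernel appears in [2]. To our knowledge, the Wasserstein bounds available so far for weakly critical processes decay only logarithmically.

### 1.2 Our contribution

We address two questions.

**(Q1)** *What is the true order of the Wasserstein error, and is it attained on path space?*

**(Q2)** *How fast do the compensated process and the intensity converge?*

The answer to (Q1) is given by
$$\varepsilon_n:=\frac1\sigma\int_0^\infty\Big(1\wedge\frac tn\Big)\Phi(t)\,dt,\qquad\Phi(t):=\int_t^\infty\phi(s)\,ds.\tag{1.2}$$
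The path-space distance is of exact order $\varepsilon_n$. We need neither smoothness nor regular variation of $\phi$, and the limit is allowed to hit zero.

Concerning (Q2), suppose for illustration that $\phi$ has a finite second moment. The compensated process is then equal to its limit up to a time change of size $n^{-1}\log n$, and its marginals converge at rate $n^{-1}$ up to a factor $\log^2n$. If $\phi$ also has bounded variation, the intensity converges uniformly at rate $\sqrt{n^{-1}\log n}$. This rate cannot be improved, even within the class of kernels of [4].

We write the Hawkes martingale and the CIR martingale as time changes of one Brownian motion and compare the two clocks. Immigration pulls the clocks together, with a force that is largest where the square-root coefficient degenerates. The main technical result, Proposition 4.4, shows that this force dominates the memory of the kernel.

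Several ingredients are classical. Strong approximation through time changes goes back to Kurtz [12], and the time-change equation for branching processes with immigration is studied in [3]. The embedding in Appendix A is an explicit instance of Skorokhod embedding in continuous time [14], built from the stopping times of [17]. Lemma 3.1 is a form of Stone's decomposition of the renewal measure; cf. [16].

Section 2 contains the results. Section 3 treats the resolvent and constructs the coupling, and Section 4 provides oscillation estimates. The main proofs are completed in Sections 5 and 6.

**Notation.** We fix $T>0$ and write $\int_s^t=\int_{(s,t]}$ and $\mathcal I_f(t)=\int_0^tf(s)ds$. We denote by $\|f\|_T$ the supremum of $|f|$ on $[0,T]$ (the essential supremum for intensities), and by $\|\cdot\|_p$ the norm of $L^p(\mathbf P)$. The 1-Wasserstein distance between random variables is $d_{\rm W}$. For processes,
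$$\mathcal W_{p,T}(X,X'):=\inf\big\|\,\|X-X'\|_T\big\|_p,$$
where the infimum runs over all couplings. We put
$$\ell(x):=1+\log^+(1/x),\qquad\omega(x):=(x\wedge1)\ell(x),\qquad\delta_n:=\omega(\varepsilon_n)=\varepsilon_n\log(e/\varepsilon_n).$$
The function $\omega$ is non-decreasing, and $\omega(\lambda x)\le\lambda\omega(x)$ for $\lambda\ge1$. Constants $c,C>0$ do not depend on $n$, and $a_n\asymp b_n$ means $cb_n\le a_n\le Cb_n$ for all $n\ge1$.

## 2 Preliminaries and main results

Throughout, $N$ is weakly critical.

### 2.1 The scaling limit

Let $\widetilde N=N-\mathcal I_\Lambda$ and
$$X^{(n)}=\big(\Lambda^{(n)},\mathcal I^{(n)}_\Lambda,N^{(n)},\widetilde N^{(n)}\big):=\Big(\frac{\Lambda(n\cdot)}n,\frac{\mathcal I_\Lambda(n\cdot)}{n^2},\frac{N(n\cdot)}{n^2},\frac{\widetilde N(n\cdot)}n\Big).$$
The limit is $X^*=(\Lambda^*,A^*,A^*,M^*)$, where $A^*=\mathcal I_{\Lambda^*}$ and, for a Brownian motion $B^*$,
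$$\sigma\Lambda^*(t)=\mu t+M^*(t),\qquad M^*(t)=\int_0^t\sqrt{\Lambda^*(s)}\,dB^*(s).\tag{2.1}$$

Let $R=\phi+\phi*R$ be the resolvent, $R^{(n)}=R(n\cdot)$ and $R^*\equiv1/\sigma$. For $K>0$ let $\mathcal A_K$ be the set of $f\in C^1(\mathbb R_+;\mathbb C^4)$ with $|f|,|f'|\le K$. Theorem 2.12 in [10] states that, for $\kappa\in(0,1/2)$,
$$d_n:=\sup_{f\in\mathcal A_K}\sup_{t\le T}d_{\rm W}\big(f*X^{(n)}(t),f*X^*(t)\big)\le C\Big|\log\big(n^{-1}+\|\mathcal I_{R^{(n)}}-\mathcal I_{R^*}\|_T\big)\Big|^{-\kappa},\tag{2.2}$$
where $f*X=\sum_if_i*X_i$. The proof in [10] takes the last two terms to be the Stieltjes convolutions $f_3*dX_3$ and $f_4*dX_4$. We denote this variant of $d_n$ by $d_n^{\rm S}$ and treat both.

### 2.2 Asymptotic results for resolvents

Since $\Phi/\sigma$ is a probability density, we have $c/n\le\varepsilon_n\le1$ and $\varepsilon_n\to0$.

**Proposition 2.1.** *We have*
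$$n^{-1}+\|\mathcal I_{R^{(n)}}-\mathcal I_{R^*}\|_T\ \asymp\ \mathbf E[N^{(n)}(T)]-\mathbf E[A^*(T)]\ \asymp\ \varepsilon_n.$$

This is essentially known in renewal theory [5, 15]; a short proof is in Section 3. It shows that the right-hand side of (2.2) is of order $|\log\varepsilon_n|^{-\kappa}$ for large $n$.

### 2.3 Main results

The first theorem answers (Q1).

**Theorem 2.2 (Exact rate).** *For every $p\in[1,\infty)$ and $K>0$,*
$$\mathcal W_{p,T}\big(N^{(n)},A^*\big)\ \asymp\ d_{\rm W}\big(N^{(n)}(T),A^*(T)\big)\ \asymp\ d_n\ \asymp\ \varepsilon_n .$$
*Moreover, $d^{\rm S}_n\le C\sqrt{\delta_n}$. If the supremum defining $d^{\rm S}_n$ is restricted to $f_4=0$, it is of exact order $\varepsilon_n$.*

All these upper bounds come from one coupling.

**Theorem 2.3 (Coupling).** *For each $n$ there is a coupling of $X^{(n)}$ and $X^*$ such that the following hold for every $p\in[1,\infty)$, with $C=C(p,\mu,\phi,T)$.*

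1. $\big\|\,\|N^{(n)}-A^*\|_T+\|\mathcal I^{(n)}_\Lambda-A^*\|_T+\|\mathcal I_{\widetilde N^{(n)}}-\mathcal I_{M^*}\|_T\big\|_p\le C\varepsilon_n$.
2. *$\widetilde N^{(n)}=M^*\circ\theta$ for an increasing process $\theta$ with $\big\|\sup_{t\le T}|\theta(t)-t|\big\|_p\le C\delta_n$.*
3. *$\big\|\,\|\widetilde N^{(n)}-M^*\|_T\big\|_p\le C\sqrt{\delta_n}$. If $\phi$ has bounded variation, then also $\big\|\,\|\Lambda^{(n)}-\Lambda^*\|_T\big\|_p\le C\sqrt{\delta_n}$.*

For the marginals of the compensated process the square root can be avoided.

**Theorem 2.4.** *We have*
$$c\,\varepsilon_n\le d_{\rm W}\big(\widetilde N^{(n)}(T),M^*(T)\big)\le C\varepsilon_n\log^2(e/\varepsilon_n).$$

We do not know whether this logarithmic factor is needed. Nor do we claim that $\sqrt{\delta_n}$ is optimal for $d_n^{\rm S}$ or for the paths of $\widetilde N^{(n)}$.

### 2.4 Examples

By monotone convergence, $n\varepsilon_n\to(2\sigma)^{-1}\int_0^\infty t^2\phi(t)dt\in(0,\infty]$. This and Karamata's theorem give the following orders.

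| Kernel | Bound (2.2) | Exact order $\varepsilon_n$ |
|---|---|---|
| $\int t^2\phi(t)dt<\infty$ | $(\log n)^{-\kappa}$ | $n^{-1}$ |
| $\Phi(t)\sim ct^{-2}$ | $(\log n)^{-\kappa}$ | $n^{-1}\log n$ |
| $\Phi$ regularly varying of index $-1-\alpha$, $0<\alpha<1$ | $(\log n)^{-\kappa}$ | $n\Phi(n)$ |
| $\Phi(t)\sim ct^{-1}(\log t)^{-1-\beta}$, $\beta>0$ | $(\log\log n)^{-\kappa}$ | $(\log n)^{-\beta}$ |

The next kernel satisfies the assumptions of [4]. It shows that our bound for the intensity is sharp, including the logarithm.

**Proposition 2.5.** *If $\phi(t)=4te^{-2t}$, then $\mathcal W_{p,T}(\Lambda^{(n)},\Lambda^*)$ is of exact order $\sqrt{n^{-1}\log n}$ as $n\to\infty$.*

## 3 Elementary properties and the coupling

Passing from $N$ to $N(\sigma\cdot)$ replaces $(\mu,\phi,T)$ by $(\sigma\mu,\sigma\phi(\sigma\cdot),T/\sigma)$ and changes $\varepsilon_n$ by a bounded factor. We therefore assume from now on that $\sigma=1$, and we write $\varepsilon=\varepsilon_n$ and $\delta=\delta_n$. Functions on $\mathbb R_+$ are extended by zero to negative times.

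### 3.1 The resolvent

**Lemma 3.1.** *There is $k\in L^1(\mathbb R_+)$ with $\int k=0$ and $R=1+k+\mathcal I_k$. With $k_n(h):=nk(nh)$ and $\bar h:=(h\vee n^{-1})\wedge1$,*
$$\int_0^\infty\bar h\,|k_n(h)|\,dh\le C\varepsilon.\tag{3.1}$$
*For every locally bounded $g$,*
$$R^{(n)}*g(t)=\mathcal I_g(t)+\int_0^\infty k_n(h)\Big[\frac{g(t-h)}n-\int_{t-h}^tg(s)ds\Big]dh.\tag{3.2}$$
*If $\phi$ has bounded variation, so does a version of $R$.*

*Proof.* Let $a=\Phi-\phi$, and let hats denote Laplace transforms. Since $z\hat\Phi=1-\hat\phi$, we have $1+\hat a(z)=(1+z)\hat\Phi(z)$. This equals $1$ at $z=0$. It has no zero with $\operatorname{Re}z\ge0$, because $\hat\phi(z)\ne1$ there for $z\neq0$.

By the Paley–Wiener theorem [7, Chapter 2, Theorem 4.1], this absence of zeros yields $k\in L^1(\mathbb R_+)$ with $(1+\hat a)(1+\hat k)=1$. Then $\hat k(0)=0$ and $1+\hat R=1/(z\hat\Phi)=(1+1/z)(1+\hat k)$. This is the formula for $R$, and (3.2) follows because $\int k_n=0$.

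Put $a^\circ(t)=e^{-t/n}a(t)$ and $k^\circ(t)=e^{-t/n}k(t)$. The identity $\hat k-\hat k^\circ=-(1+\hat k)(\hat a-\hat a^\circ)(1+\hat k^\circ)$ gives
$$\int(1-e^{-t/n})|k(t)|dt\le(1+\|k\|_{L^1})^2\int(1-e^{-t/n})(\Phi+\phi)(t)dt\le C(\varepsilon+n^{-1}),$$
which implies (3.1). The last claim follows from $k=-a-a*k$. ∎

We abbreviate $A=\mathcal I^{(n)}_\Lambda$ and $M=\widetilde N^{(n)}$, and set $Y(t):=\mu t+M(t)$. Integrating (1.1) gives $\mathcal I_\Lambda(t)=\mu t+\phi*N(t)$. Since $\phi*N=N-\Phi*dN$, we get
$$Y(t)=\int_0^tn\Phi(n(t-s))\,dN^{(n)}(s)\ge0.\tag{3.3}$$
Inserting $N=\mathcal I_\Lambda+\widetilde N$ instead, and solving for $\mathcal I_\Lambda$, we get
$$A(t)=\mu t/n+R^{(n)}*Y(t).\tag{3.4}$$

*Proof of Proposition 2.1.* By (3.4), and by (3.1)–(3.2) with $g=\mathbf 1_{\mathbb R_+}$,
$$\mathbf E[N^{(n)}(T)]-\mathbf E[A^*(T)]=\mu\int_0^T\big(n^{-1}+\mathcal I_{R^{(n)}}(t)-t\big)dt\le\mu T\big(n^{-1}+\|\mathcal I_{R^{(n)}}-\mathcal I_{R^*}\|_T\big)\le C\varepsilon.$$
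It remains to bound the left-hand side from below. Let $V=1+\mathcal I_R$ and $\bar\Phi(t)=\int_t^\infty\Phi(s)ds$. Laplace transforms show that $V(t)-t=\bar\Phi(t)+\bar\Phi*R(t)\ge0$. As $\bar\Phi$ decreases,
$$\int_0^t(V(s)-s)ds=\bar\Phi*V(t)\ge\int_0^t(t-s)\bar\Phi(s)ds\ge\frac t2\int_0^t\bar\Phi(s)ds=\frac t2\int_0^\infty(s\wedge t)\Phi(s)ds.$$
Take $t=nT$ and multiply by $\mu/n^2$. ∎

### 3.2 The coupling

Lemma A.1 provides a Brownian motion $W$, a unit Poisson process $\Pi$, and a continuous non-decreasing process $U$ with right-continuous inverse $S$. The pair $(\Pi,S)$ is a Lévy process, $S(1)$ has mean one and an exponential moment, and
$$W(S(u))=\Pi(u)-u,\qquad|W(v)-\Pi(U(v)-)+U(v)|\le2.\tag{3.5}$$

We construct $N$, jump by jump, from (1.1) and $N=\Pi\circ\mathcal I_\Lambda$; see [6, Chapter 6]. Adaptedness refers to the filtration of $(\Pi,S)$ evaluated at the stopping times $n^2A(t)$.

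Let $B(a)=W(n^2a)/n$. By the Dambis–Dubins–Schwarz theorem, $M^*$ is a Brownian motion run with the clock $A^*$. We sample $\Lambda^*$ from its conditional law given that this Brownian motion is $B$. Thus
$$\Lambda^*(q)=\mu q+B(A^*(q))\ge0.\tag{3.6}$$
Since $\mu>0$, (3.6) shows that $A^*$ is neither bounded nor constant on any interval. So $A^*$, like $A$, is a homeomorphism of $\mathbb R_+$. Define
$$Q(t):=n^{-2}S(n^2A(t)),\qquad M':=n(Q-A),\qquad\theta:=(A^*)^{-1}\circ Q.$$
Then $M=B\circ Q=M^*\circ\theta$. Finally, let $e:=Q-\mathcal I_Y$ and $J_h(t):=\int_{t-h}^tY(s)ds$. By (3.2) and (3.4),
$$e(t)=\frac{M'(t)}n+\frac{\mu t}n+\int_0^\infty k_n(h)\Big[\frac{Y(t-h)}n-J_h(t)\Big]dh.\tag{3.7}$$

## 4 Oscillation estimates

The letter $\Gamma$ stands for a random variable $\ge1$ that may change from line to line. It may depend on $n$ and on the parameters and integrands in a statement, but each of its moments is bounded uniformly in these. It never depends on time variables.

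Sums and products of such variables are of the same kind. If $\Gamma_1,\Gamma_2,\dots$ satisfy common moment bounds, then so are $\sup_jj^{-1/6}\Gamma_j$ and $\Gamma_{\lceil\Gamma\rceil}$. For the first, sum moments of order $p>6$. For the second, use $\mathbf E[\Gamma_{\lceil\Gamma\rceil}^p]\le\sum_j\|\Gamma_j\|_{2p}^p\,\mathbf P(\lceil\Gamma\rceil=j)^{1/2}$.

In this section $L$ is either $M$ or $M'$, and $0\le s\le t\le T$. Both processes have finite variation, so all integrals are pathwise.

Choose $c_0>0$ such that $\log\mathbf E[e^{c_0v\xi}]\le c_0v^2$ for $|v|\le1$ and $\xi\in\{\Pi(1)-1,S(1)-1\}$. If $H$ is predictable and $|H|\le n$, then $\exp\{c_0(\pm\int HdL-\int H^2dA)\}$ is a supermartingale. Hence
$$\mathbf P\Big(\sup_{t}\Big\{\Big|\int_0^tH\,dL\Big|-\int_0^tH^2dA\Big\}>u\Big)\le2e^{-c_0u}.\tag{4.1}$$

**Lemma 4.1.** *We have $\|Y\|_T+A(T)+\|M'\|_T\le\Gamma$. If $H$ is predictable and $|H|\le b$ for a constant $b\in[1,n]$, then*
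$$\Big|\int_s^tH\,dL\Big|\le\int_s^tH^2dA+\Gamma\,(1+\log b).$$

*Proof.* By (3.4), $A(T)\le C(1+\|Y\|_T)$. For a small constant $H$, (4.1) gives $\|M\|_T\le\frac12(1+\|Y\|_T)+\Gamma$. This bounds $\|Y\|_T$ and $A(T)$. Then (4.1) with $H=1$ bounds $\|M'\|_T$.

For integers $j\ge0$, let $T_j$ be the first time at which $\int H^2dA$ reaches $j$. Apply (4.1) to each $H\mathbf 1_{(T_j,\infty)}$ and, for given $s$, use $j=\lfloor\int_0^sH^2dA\rfloor$. For any $v>0$ this yields
$$\Big|\int_s^tH\,dL\Big|\le\int_s^tH^2dA+2+2u\qquad\text{for all }s\le t\le T$$
outside an event of probability at most $\mathbf P(A(T)>v)+2(b^2v+1)e^{-c_0u}$. For $u=v(1+\log b)$ and $v\ge2/c_0$, the last term is at most $2(v+1)e^{-c_0v}$. ∎

**Lemma 4.2.** *Let $h\ge1/n$. If $t-s\le h$, then*
$$N^{(n)}(t)-N^{(n)}(s)+A(t)-A(s)\le C_1h\Big(\sup_{[s,t]}Y+h\Big)\tag{4.2}$$
*for a constant $C_1\ge1$. For all closed intervals $I\subset(-\infty,T]$ of length at most $h$,*
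$$\sup_IY\le2\inf_IY+\Gamma\,\omega(h).\tag{4.3}$$

*Proof.* Fix $a\in(0,1]$ with $\Phi(a)\ge1/2$. By (3.3), $N^{(n)}(r)-N^{(n)}(r-a/n)\le2Y(r)/n$. Cover $(s,t]$ by at most $2nh/a$ such intervals with right endpoints in $[s,t]$. This bounds the increment of $N^{(n)}$. Since $A(r)=N^{(n)}(r)-(Y(r)-\mu r)/n$, (4.2) follows.

For $h\ge1$, (4.3) follows from $\|Y\|_T\le\Gamma$. For $h<1$ we may assume $I\subset[0,T]$, as $Y(0)=0$. Lemma 4.1 with $H=1/(2C_1h)$ and $b=1/h$, together with (4.2), gives $|Y(t)-Y(s)|\le\frac12\sup_IY+\Gamma\omega(h)$ for $s,t\in I$. This proves (4.3). ∎

For the rest of the section let $x\ge\omega(1/n)$. Then $x\ge1/n$ and $\ell(x)/x\le n$. We set
$$\Theta_x(s,t):=1+\int_s^t\frac{dr}{Y(r)+x},\qquad\mathcal C_x:=\big\{w\in C^2(\mathbb R_+):|w^{(i)}(y)|\le(y+x)^{-1-i},\ i=0,1,2\big\},$$
and write $Y_-(r)=Y(r-)$.

**Lemma 4.3.**

1. $\int_s^t(Y_-+x)^{-2}\,d(A+N^{(n)})\le\Gamma\,\Theta_x(s,t)$.
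2. *If $H$ is predictable and $|H|\le\Gamma/(Y_-+x)$ on $[0,T]$, then $|\int_s^tH\,dL|\le\Gamma\sqrt{\ell(x)}\,\Theta_x(s,t)$.*
3. *Let $w\in\mathcal C_x$ and $\gamma>0$. If $G$ is adapted, càdlàg, of finite variation, and $|G|\le\Gamma\gamma\,(Y+x)$ on $[0,T]$, then $|\int_s^tw(Y)\,dG|\le\Gamma\gamma\,\ell(x)\,\Theta_x(s,t)$.*

*Proof.* (1) Cut $[s,t]$ into intervals $I$ of length $1/n$ and at most one shorter interval. By (4.3), $\sup_I(Y+x)\le\Gamma\inf_I(Y+x)$. By (4.2), $I$ therefore contributes at most $\Gamma/(n\sup_I(Y+x))$. This is at most $\Gamma\int_Idr/(Y+x)$ for a full interval, and at most $\Gamma$ for the short one.

(2) Suppose first that $|H|\le1/(Y_-+x)$. Apply Lemma 4.1 to $\sqrt{\ell(x)}H$ with $b=1\vee(\sqrt{\ell(x)}/x)\le n$. As $1+\log b\le C\ell(x)$, the claim follows from (1). In general, apply this case to $j^{-1}H\mathbf 1_{\{|H|\le j/(Y_-+x)\}}$ for each integer $j\ge1$, and then take $j=\lceil\Gamma\rceil$.

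(3) Integration by parts gives $\int_s^tw(Y)dG=[w(Y)G]_s^t-\int_s^tG_-\,dw(Y)$. The boundary term is at most $\Gamma\gamma$. The process $Y$ has jumps of size $+1/n$ and is absolutely continuous between them. Hence
$$dw(Y)=w'(Y_-)(\mu\,dr+dM)+O\big((Y_-+x)^{-3}\big)\,dN^{(n)}.$$
After multiplication by $G_-$, the three terms are bounded using the definition of $\Theta_x$, part (2) and part (1), respectively. ∎

**Proposition 4.4.** *For $w\in\mathcal C_x$,*
$$\Big|\int_s^tw(Y_-)\,de\Big|\le\Gamma\,\varepsilon\,\ell(x)\,\Theta_x(s,t).$$

*Proof.* We use (3.7). Lemma 4.3(2) covers $M'/n$, and the term $\mu t/n$ is immediate. The remaining part of $e$ is continuous, so we may integrate $w(Y)$ against it instead of $w(Y_-)$. By Fubini's theorem, Minkowski's inequality and (3.1), it suffices to show for each $h>0$ that
$$\frac1n\Big|\int_s^tw(Y)\,dY(\cdot-h)\Big|+\Big|\int_s^tw(Y)\,dJ_h\Big|\le\Gamma\,x_h\,\Theta_x(s,t),\qquad x_h:=\bar h\,\ell(x).$$

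We have $\omega(\bar h)\le x+x_h$. This is clear for $x\le\bar h$, and otherwise it follows from $\bar h\log(x/\bar h)\le x$. Thus (4.3) gives
$$\sup_{[r-h,r]}Y\le\Gamma\,(Y(r)+x+x_h),\qquad r\le T.\tag{4.4}$$
Since $x_h/x\le n\bar h$, we get $Y(r-h)/n\le\Gamma\bar h\,(Y(r)+x)$. Lemma 4.3(3) now bounds the first integral.

For the second, write $w=w_h+(w-w_h)$ with $w_h:=w(\cdot+x_h)\in\mathcal C_{x+x_h}$. By (4.4), $J_h\le\Gamma\bar h\,(Y+x+x_h)$. Lemma 4.3(3), with $x+x_h$ in place of $x$, gives $|\int_s^tw_h(Y)dJ_h|\le\Gamma x_h\Theta_x(s,t)$. Finally,
$$|w-w_h|(y)\le\frac{x_h}{(y+x)(y+x+x_h)},\qquad|J_h'(r)|=|Y(r)-Y(r-h)|\le\Gamma\,(Y(r)+x+x_h),$$
so the same bound holds for $w-w_h$. ∎

## 5 The counting process

### 5.1 Comparison of the clocks

We now use the time variable $q\in[0,\theta(T)]$ of the CIR process. Let
$$\vartheta(q):=A^{-1}\big(n^{-2}U(n^2A^*(q))\big),\qquad D(q):=q-\vartheta(q),\qquad\bar Y(q):=Y(\vartheta(q)-).$$
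The function $\vartheta$ is continuous and non-decreasing, with $\vartheta(0)=0$ and $\vartheta(\theta(t))=t$. Moreover, $\vartheta(q)\le t$ if and only if $A^*(q)\le Q(t)$. So $\vartheta$ maps the measure $dA^*$ to $dQ$.

By (3.5) and (3.6),
$$\Lambda^*=\bar Y+\mu D+\rho,\qquad|\rho|\le2/n.\tag{5.1}$$
Consider the signed measure
$$dE:=\Lambda^*dq-\bar Y\,d\vartheta=\bar Y\,dD+(\mu D+\rho)\,dq,\tag{5.2}$$
whose image under $\vartheta$ is $de$. For $x\ge\omega(1/n)$, $w\in\mathcal C_x$ and $q_1\le q_2\le\theta(T)$,
$$\Big|\int_{q_1}^{q_2}w(\bar Y)\,dE\Big|\le\Gamma\,\varepsilon\,\ell(x)\Big(1+\int_{q_1}^{q_2}\frac{d\vartheta}{\bar Y+x}\Big).\tag{5.3}$$
Indeed, let $t_i=\vartheta(q_i)$. The integral differs from $\int_{t_1}^{t_2}w(Y_-)de$ by at most $\sum_i|w(Y(t_i-))|\,\Delta Q(t_i)$. Proposition 4.4 bounds the latter integral. It also bounds each jump term, on letting $s\uparrow t_i$.

Estimate (5.3) also applies to $1/(y-x)$ on intervals where $\bar Y\ge2x$, and to $1/y$ and $x/y^2$ on intervals where $\bar Y\ge x$. On those ranges each function agrees with $x^{-1}w_0(y/x)$ for a fixed $w_0\in C^2(\mathbb R_+)$, and this lies in a fixed multiple of $\mathcal C_x$.

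**Proposition 5.1.** *We have $\sup_{q\le\theta(T)}|D(q)|\le\Gamma\delta$.*

*Proof.* Let $x\ge C\delta$, with $C$ so large that $x\ge\max\{\omega(1/n),2/n,\varepsilon\}$. Then $\varepsilon\ell(x)\le\delta$.

Suppose that $\mu D$ reaches $3x$. Then there is an interval $[q_1,q_2]$ on which $\mu D\ge2x$ and $D(q_2)-D(q_1)=x/\mu$. On it $\Lambda^*\ge\bar Y+x$ by (5.1). Hence
$$\int_{q_1}^{q_2}\frac{dE}{\bar Y+x}\ge\int_{q_1}^{q_2}\Big(dq-\frac{\bar Y\,d\vartheta}{\bar Y+x}\Big)=\frac x\mu+x\int_{q_1}^{q_2}\frac{d\vartheta}{\bar Y+x}.$$

Suppose that $\mu D$ reaches $-4x$. Then there is an interval on which $\mu D\le-3x$ and $D(q_2)-D(q_1)=-x/\mu$. On it $0\le\Lambda^*\le\bar Y-2x$. Hence
$$-\int_{q_1}^{q_2}\frac{dE}{\bar Y-x}\ge\int_{q_1}^{q_2}\Big(\frac{\bar Y\,d\vartheta}{\bar Y-x}-dq\Big)\ge\frac x\mu+x\int_{q_1}^{q_2}\frac{d\vartheta}{\bar Y+x}.$$

In both cases (5.3) forces $\Gamma\delta\ge x$. Therefore $\mathbf P(\mu\sup|D|\ge4x)\le C_p(\delta/x)^p$ for every $p$. ∎

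The factor $\ell(\varepsilon)$ in this bound is only needed where $\bar Y$ is small. We now remove it elsewhere.

**Proposition 5.2.** *For all $q\le\theta(T)$ we have $|D(q)|\le\Gamma\,\varepsilon\,\ell(\bar Y(q))^2$. In particular, $\bar Y|D|\le\Gamma\varepsilon$.*

*Proof.* The second claim follows from the first, since $y\ell(y)^2\le C(1+y)$.

Let $y_j=e^{-j}$ and $j_*=\lfloor\frac12\log(1/\varepsilon)\rfloor$, so that $y_{j_*}\ge\sqrt\varepsilon$ and $1+j_*\asymp\ell(\varepsilon)$. By Proposition 5.1 we may assume that $n$ is so large that $j_*\ge1$ and $\sqrt\varepsilon\ge\omega(1/n)\vee(2/n)$. Set
$$\tau(q_1,q_2)=\int_{q_1}^{q_2}\frac{d\vartheta}{\bar Y},\qquad\tau^*(q_1,q_2)=\int_{q_1}^{q_2}\frac{dq}{\bar Y}.$$

*Step 1.* There is one $\Gamma$ such that, for all $0\le j\le j_*$ and all intervals $[q_1,q_2]$ on which $\bar Y\ge y_j$,
$$\Big|\int_{q_1}^{q_2}\frac{dE}{\bar Y}\Big|\le\Gamma\varepsilon(1+j)^2(1+\tau),\qquad\log\frac{\bar Y(q_2)}{\bar Y(q_1)}\le\Gamma(1+j)^{2/3}(1+\tau).\tag{5.4}$$
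For fixed $j$, the first bound holds with the power $1$ by (5.3). By concavity, the logarithm is at most $\mu\tau+\int_{[t_1,t_2)}dM/(Y_-\vee y_j)$, where $t_i=\vartheta(q_i)$. So the second bound holds with the power $1/2$, by Lemma 4.3(2) and passage to left limits. Uniformity in $j$ costs a factor $(1+j)^{1/6}$.

*Step 2.* On intervals where $\bar Y\ge y_{j_*}$, (5.2), (5.3) and Proposition 5.1 give
$$|\tau^*-\tau|=\Big|\int\frac{dD}{\bar Y}\Big|=\Big|\int\frac{dE-(\mu D+\rho)dq}{\bar Y^2}\Big|\le\frac{\Gamma_0\,\delta}{\sqrt\varepsilon}\,(1+\tau+\tau^*)$$
for a variable $\Gamma_0$ of the usual kind. If $\Gamma_0\delta/\sqrt\varepsilon>1/3$, then $\ell(\varepsilon)\le C\Gamma_0$, and Proposition 5.1 already gives $|D|\le\Gamma\varepsilon$. We therefore work on the complementary event. There $1+\tau\le2(1+\tau^*)$, so (5.4) holds with $\tau^*$ in place of $\tau$.

*Step 3.* Fix $q_2\le\theta(T)$ and let $l=\ell(\bar Y(q_2))$. If $\bar Y(q_2)\le y_{j_*}$, then $\ell(\varepsilon)\le Cl$ and Proposition 5.1 applies.

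Otherwise there is $q_0<q_2$ such that $\bar Y\ge y_{j_*}$ on $[q_0,q_2]$ and $\bar Y(q_0)\le2y_{j_*}$. This is because $\bar Y$ starts at zero and its jumps have size $1/n$.

For $q\in[q_0,q_2]$ write $\tau_q=\tau^*(q,q_2)$, and let $j(q)$ be the least $j\ge0$ with $\bar Y\ge y_j$ on $[q,q_2]$. Note that $j(q_0)=j_*$. If $j=j(q)\ge1$, then $\bar Y<e^{1-j}$ somewhere in $[q,q_2]$. The second bound in (5.4) then gives $1+j\le2l+\Gamma(1+j)^{2/3}(1+\tau_q)$. In all cases, therefore,
$$1+j(q)\le\Gamma\,l\,(1+\tau_q)^3.$$
Let $F(q)=\int_q^{q_2}dE/\bar Y$. The first bound in (5.4) and Proposition 5.1 now show that
$$|F(q)|\le\Gamma\varepsilon\,l^2(1+\tau_q)^7,\qquad|D(q_0)|\le\Gamma\varepsilon(1+j_*)\le\Gamma\varepsilon\,l\,(1+\tau_{q_0})^3.$$

By (5.2), $D$ solves the linear equation $dD=-\mu D\,dq/\bar Y+(dE-\rho\,dq)/\bar Y$. Variation of constants and integration by parts yield
$$D(q_2)=e^{-\mu\tau_{q_0}}\big(D(q_0)+F(q_0)\big)+\int_{q_0}^{q_2}\big(\mu F(q)-\rho(q)\big)e^{-\mu\tau_q}\frac{dq}{\bar Y(q)}.$$
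Here $dq/\bar Y=-d\tau_q$, and $(1+u)^7e^{-\mu u}$ is bounded and integrable on $\mathbb R_+$. Hence $|D(q_2)|\le\Gamma\varepsilon l^2$. ∎

### 5.2 Proof of Theorem 2.3(1) and (2)

Part (2) follows from Proposition 5.1, since $\theta(t)-t=D(\theta(t))$.

For (1), we first show that
$$\|Q-A^*\|_T\le\Gamma\varepsilon.\tag{5.5}$$
Suppose that $\sup|D|\le1$. By Kolmogorov's criterion, the $\frac13$-Hölder constant of $\Lambda^*$ on $[0,T+1]$ has all moments. For $q=\theta(t)$, (5.1) and Propositions 5.1 and 5.2 give
$$|Q(t)-A^*(t)|=|A^*(q)-A^*(t)|\le|D(q)|\big(\Lambda^*(q)+\Gamma|D(q)|^{1/3}\big)\le\bar Y(q)|D(q)|+\Gamma\delta^{4/3}\le\Gamma\varepsilon.$$
If $\sup|D|>1$, then $\|Q-A^*\|_T\le(Q(T)+A^*(T))\sup|D|^2\le\Gamma\delta^2\le\Gamma\varepsilon$. This proves (5.5).

Now $Q-A=M'/n$, $N^{(n)}-A=M/n$ and $\mathcal I_M-\mathcal I_{M^*}=Q-A^*-e$. Moreover, $\|e\|_T\le\Gamma\varepsilon$ by (3.1), (3.7) and Lemma 4.1. Part (1) follows. ∎

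## 6 The compensated process and the intensity

### 6.1 Proofs of Theorem 2.3(3), Theorem 2.2 and Proposition 2.5

*Proof of Theorem 2.3(3).* On a unit interval, the supremum of $|B(a)-B(a')|/\sqrt{\omega(|a-a'|)}$ has all moments. Summing over unit intervals, it is at most $\Gamma$ on $[0,Q(T)\vee A^*(T)]$. Since $M=B\circ Q$ and $M^*=B\circ A^*$, (5.5) gives
$$\|Y-\Lambda^*\|_T=\|M-M^*\|_T\le\Gamma\sqrt\delta.$$
The same modulus shows that $\Lambda^*$, and hence $Y$, oscillates by at most $\Gamma\sqrt\delta$ on subintervals of $[0,T]$ of length $\varepsilon$.

Let $\phi$ have bounded variation. By Lemma 3.1 we may write $R(t)=\nu([0,t])$ for a finite signed measure $\nu$. Differentiating (3.4) gives $\Lambda^{(n)}=\mu/n+Z$ a.e., where
$$Z(t):=\int Y(t-h/n)\,\nu(dh)=Y(t)+\int_0^tr_n(t-s)\,dY(s),\qquad r_n:=R^{(n)}-1.$$
The first expression shows that $\|\Lambda^{(n)}\|_T\le\Gamma$, and that $Z$ obeys the same oscillation bound as $Y$. It thus suffices to bound $Z-Y$ at the points $t_i=i\varepsilon\le T$.

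The function $r_n(t)=k_n(t)/n-\int_t^\infty k_n$ is bounded uniformly in $n$. By (3.1), $\int_0^T(|r_n|+r_n^2)dt\le C\varepsilon$. So the drift of $Y$ contributes at most $C\varepsilon$.

Let $\lambda=c\sqrt{\ell(\varepsilon)/\varepsilon}$, with $c$ so small that $\lambda|r_n|\le n$. Apply (4.1) to $H=\lambda r_n(t_i-\cdot)\mathbf 1_{[0,t_i]}$ and take a union bound over $i$. This gives
$$\max_i\Big|\int_0^{t_i}r_n(t_i-s)\,dM(s)\Big|\le C\lambda\varepsilon\|\Lambda^{(n)}\|_T+\Gamma\ell(\varepsilon)/\lambda\le\Gamma\sqrt\delta.$$
Hence $\|Z-Y\|_T\le\Gamma\sqrt\delta$, which completes the proof. ∎

*Proof of Theorem 2.2.* If $G(0)=0$, then $f_i*dG=f_i(0)G+f_i'*G$. Use this with $G=A,\mathcal I_M,N^{(n)},M$ and with their limits. All upper bounds then follow from Theorem 2.3.

Each distance in the theorem is at least a constant times $\mathbf E[N^{(n)}(T)]-\mathbf E[A^*(T)]$; for $d_n$ and $d_n^{\rm S}$ take $f=(K,0,0,0)$. The lower bounds follow from Proposition 2.1. ∎

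*Proof of Proposition 2.5.* The upper bound is Theorem 2.3(3). Here $\sigma=1$ and $R(t)=1-e^{-4t}$, so $Z'=4n(Y-Z)$.

Let $O_h(g)$ be the largest oscillation of $g$ on subintervals of $[0,T]$ of length $h$. This functional is 2-Lipschitz for $\|\cdot\|_T$. For $h=\eta/n$ with fixed $\eta>0$,
$$\mathbf E[O_h(\Lambda^{(n)})]\le4\eta\,\mathbf E\|Y-Z\|_T\le C\eta\sqrt{n^{-1}\log n}.$$

Almost surely, $\Lambda^*$ is bounded away from zero on some subinterval of $[0,T]$. By (3.6) and Lévy's modulus theorem, $\liminf_{h\to0}O_h(\Lambda^*)/\sqrt{\omega(h)}>0$. Fatou's lemma gives $\mathbf E[O_h(\Lambda^*)]\ge c\sqrt{\eta\,n^{-1}\log n}$ for large $n$. Neither $c$ nor $C$ depends on $\eta$, so a small $\eta$ yields the lower bound. ∎

### 6.2 Proof of Theorem 2.4

We compare $Y(T)$ with $\Lambda^*(T)$. They have equal means, and by Proposition 2.1
$$\operatorname{Var}Y(T)-\operatorname{Var}\Lambda^*(T)=\mathbf E[A(T)]-\mathbf E[A^*(T)]\ge c\varepsilon.\tag{6.1}$$
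In particular their laws differ for each $n$, so we may assume that $n$ is large.

Let $\psi(x)=n^2(e^{-x/n}-1+x/n)$, and define $\varphi$ and $\varphi^*$ by
$$\varphi=\zeta-R^{(n)}*\psi(\varphi),\qquad\varphi^*(s)=\frac{\zeta}{1+\zeta s/2}=\zeta-\frac12\int_0^s\varphi^*(r)^2dr.\tag{6.2}$$
For $\zeta\in i\mathbb R$, Lemma 5.2 and Theorem 2.11 in [10] give $\mathbf E[e^{-\zeta Y(T)}]=e^{\Psi_n(\zeta)}$ and $\mathbf E[e^{-\zeta\Lambda^*(T)}]=e^{\Psi^*(\zeta)}$, where
$$\Psi_n=-\mu\int_0^T\big(\varphi-\psi(\varphi)/n\big)ds,\qquad\Psi^*=-\mu\int_0^T\varphi^*ds.$$

**Lemma 6.1.** *There is $c_1>0$ such that, for large $n$, $\Delta:=\Psi_n-\Psi^*$ is analytic on*
$$\mathcal D=\{|\zeta|<1/T\}\cup\{|\zeta|<c_1/\varepsilon,\ |\arg\zeta|<3\pi/4\}$$
*and satisfies $|\Delta(\zeta)|\le C\varepsilon|\zeta|\log(1+T|\zeta|)$ there.*

*Proof.* Let $c_1\le1$, $1/T<c_1/\varepsilon$ and $0\ne\zeta\in\mathcal D$. Put $a(s)=|\zeta|/(1+|\zeta|s)$. Then $|\varphi^*|\asymp a$ on $[0,T]$, uniformly in $\zeta$.

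Equation (6.2) has a unique continuous local solution, which can be continued as long as it stays bounded. Let $d=\varphi-\varphi^*$ and $m(s)=\sup_{r\le s}|d(r)|/a(r)$. While $m\le1$, we have $|\varphi|\le Ca\le Cn$, and so $\psi(\varphi)=\varphi^2/2+O(a^3/n)=O(a^2)$.

For $0\le h\le s$,
$$\int_{s-h}^sa(r)^2dr=h\,a(s)a(s-h)\le h|\zeta|a(s),\qquad a(s-h)^2\le|\zeta|a(s)(1+h|\zeta|).$$
By (3.1) and (3.2), the function $\eta:=R^{(n)}*\psi(\varphi)-\mathcal I_{\psi(\varphi)}$ therefore satisfies $|\eta|\le C\varepsilon|\zeta|a$.

The function $u=d+\eta$ solves $u(0)=0$ and
$$u'=-\varphi^*u+\varphi^*\eta-d^2/2+O(a^3/n).$$
Since $|\exp(-\int_r^s\varphi^*)|\le Ca(s)^2/a(r)^2$ and $sa(s)\le1$, we obtain $|u|\le Ca\,(\varepsilon|\zeta|+m^2)$. Thus $m\le C_2(\varepsilon|\zeta|+m^2)$, with $C_2\ge1$ independent of $c_1$.

Choose $c_1<1/(4C_2^2)$. As $m$ is continuous and $m(0)=0$, the solution exists on $[0,T]$ and $m(T)\le2C_2\varepsilon|\zeta|$. Hence $|\Delta|\le C\varepsilon|\zeta|\int_0^Ta(s)ds$, which is the asserted bound. Analyticity follows from the implicit function theorem in $C[0,T]$, because the linearization of (6.2) is a uniquely solvable linear Volterra equation. ∎

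*Upper bound.* Let $g(z)=\Delta(iz)/(iz)$, and let $2^J$ be the largest power of two not exceeding $c_1/(4\varepsilon)$. For real $|z|\le2^{J+1}$, the disc of radius $c(1+|z|)$ around $iz$ lies in $\mathcal D$. Lemma 6.1 and Cauchy's estimate give
$$|g(z)|+(1+|z|)|g'(z)|\le C\delta.\tag{6.3}$$

Let $\chi$ be a smooth characteristic function supported in $[-1,1]$. Convolving both laws with the law whose characteristic function is $\chi(2^{-J}\cdot)$ changes $d_{\rm W}$ by at most $C\varepsilon$. After this, $d_{\rm W}$ is the $L^1$ norm of the difference of the distribution functions. The Fourier transform of this difference is
$$g(z)\cdot\chi(2^{-J}z)\int_0^1e^{\lambda\Psi_n(iz)+(1-\lambda)\Psi^*(iz)}d\lambda.$$
The factor multiplying $g$ is a characteristic function, because $\Psi_n$ and $\Psi^*$ are proportional to the arbitrary parameter $\mu$. Multiplication by it does not increase the $L^1$ norm of an inverse Fourier transform.

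Take a smooth dyadic partition $1=\sum_{j=0}^J\beta_j$ on $[-2^J,2^J]$. Here $\beta_0$ is supported in $\{|z|\le2\}$, $\beta_j$ is supported in $\{2^{j-1}\le|z|\le2^{j+1}\}$ for $j\ge1$, and $|\beta_j|+2^j|\beta_j'|\le C$. The Carlson–Beurling inequality $\|\mathcal F^{-1}v\|_{L^1}^2\le C\|v\|_{L^2}\|v'\|_{L^2}$ and (6.3) give $\|\mathcal F^{-1}(\beta_jg)\|_{L^1}\le C\delta$. Summing over $j$ yields $d_{\rm W}\le C\varepsilon+C(J+1)\delta\le C\varepsilon\ell(\varepsilon)^2$.

*Lower bound.* On the disc $|\zeta|<1/T$ we have $|\Delta|\le C\varepsilon$. Also $\Delta(0)=\Delta'(0)=0$, and $\Delta''(0)\ge c\varepsilon$ by (6.1). Cauchy's estimates give $|\Delta(iz)|\ge c\varepsilon z^2-C\varepsilon|z|^3$ for small real $z$. For a fixed small $z>0$ and large $n$, it follows that
$$z\,d_{\rm W}\big(Y(T),\Lambda^*(T)\big)\ge\big|e^{\Psi^*(iz)}\big|\,\big|e^{\Delta(iz)}-1\big|\ge c\varepsilon.\qquad∎$$

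## Appendix A. Embedding of the Poisson process

**Lemma A.1.** *Given a Brownian motion $W$, there are a continuous non-decreasing process $U$ and a unit Poisson process $\Pi$ with the following properties. With $S(u)=\inf\{v:U(v)>u\}$, the pair $(\Pi,S)$ is a Lévy process. We have $\mathbf E[S(1)]=1$ and $\mathbf E[e^{cS(1)}]<\infty$ for some $c>0$, and (3.5) holds.*

*Proof.* Let $v_0=0$, and let $v_{j+1}$ be the first time $v>v_j$ at which $W(v)-\min_{[v_j,v]}W=1$. For $v\in[v_j,v_{j+1})$ put
$$P(v)=j,\qquad G(v)=W(v)-\min_{[v_j,v]}W\in[0,1),\qquad U(v)=P(v)+G(v)-W(v).$$
Then $U$ is continuous and non-decreasing, and $U(v_{j+1})>U(v_j)$ a.s.

Since $U(v+1)-U(v)\ge W(v)-W(v+1)-1$, the variable $S(1)$ is dominated by a geometric one. The process $U$ is constant just to the right of any time at which $G>0$, so $G(S(u))=0$. With $\Pi:=P\circ S$, this gives $W(S(u))=\Pi(u)-u$. By the strong Markov property it also shows that $(\Pi,S)$ is a Lévy process.

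The process $\Pi(u)=\#\{j\ge1:U(v_j)\le u\}$ has unit jumps and is therefore Poisson. Wald's identities give $\mathbf E[\Pi(1)]=1$ and $\mathbf E[S(1)]=\mathbf E[(\Pi(1)-1)^2]=1$. Finally, $P(v)-\Pi(U(v)-)\in\{0,1\}$, which proves the inequality in (3.5). ∎
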